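\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{cc}{Chart Criteria}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{udefn}{Definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Log}{\mathcal{L}og}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}

\begin{document}

\title{Logarithmic Flatness by Change of Grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

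\begin{abstract}
For a map of fine log schemes $X\to Y$, Gillam proved that an $\OO_X$-module is flat over Olsson's stack $\Log(Y)$ iff it is formally log flat, a condition that involves neither charts nor stacks. We give a short proof. The ring attached to a chart is graded, and a presentation of its homogeneous pieces shows that, apart from a localization, a change of chart induces an equivalence between categories of graded modules. The same method gives both of Gillam's chart criteria and the stability of log flatness under arbitrary base change. It also gives independence of the chart for all integral log rings, which Gillam left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

For a fine log scheme $Y$, Olsson's stack $\Log(Y)$ assigns to a scheme the groupoid of all ways of making it a fine log scheme over $Y$. This stack is algebraic \cite[Theorem~1.1]{Ols}. A map of fine log schemes $f:X\to Y$ is classified by a map $\ul X\to\Log(Y)$ from the underlying scheme of $X$, and Gillam \cite{Gil} studied the resulting notion of flatness for sheaves.

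\begin{udefn}
An $\OO_X$-module is \emph{log flat over} $Y$ (at a point $x$) iff it is flat (at $x$) with respect to $\ul X\to\Log(Y)$, in the sense recalled in \S\ref{s:flatstacks}.
\end{udefn}

Our aim is a short, self-contained proof of his description of log flatness in terms of rings and monoids.

\subsection{Formal log flatness and the chart criteria}\label{s:statements}
By a \emph{square} $K$ we mean a commutative diagram of monoids
\begin{equation}\label{square}
\vcenter{\xymatrix{P\ar[r]^b & C\\ Q\ar[u]^h\ar[r]^t & A\ar[u]}}
\end{equation}
in which $Q$ and $P$ are integral and $A\to C$ is a ring map. Put
\begin{equation}\label{Aht}
A(h,t):=A[Q^\gp\oplus P]\big/\big(\,t(q)[q,0]-[0,h(q)] : q\in Q\,\big),
\end{equation}
and consider the map of $A$-algebras
\begin{equation}\label{twist}
A(h,t)\to C[P^\gp],\qquad [q,p]\mapsto b(p)[h(q)+p].
\end{equation}
Call a $C$-module $M$ \emph{$K$-flat} iff $M[P^\gp]:=M\otimes_C C[P^\gp]$ is flat over $A(h,t)$.

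These definitions make sense in any topos. An $\OO_X$-module is \emph{formally log flat over} $Y$ iff its pullback to the \'etale topos of $X$ is $K$-flat for the square with rows $\M_X\to\OO_X$ and $f^{-1}\M_Y\to f^{-1}\OO_Y$. The following is \cite[Theorem~3.5.6]{Gil}.

\begin{mainthm}
Let $X\to Y$ be a map of fine log schemes. For arbitrary $\OO_X$-modules, log flatness over $Y$ and formal log flatness over $Y$ are equivalent.
\end{mainthm}

We prove this one point of $X$ at a time (Theorem~\ref{t:main}). On the way we recover the two criteria of \cite[\S3.2]{Gil}. If $R$ is a ring graded by an abelian group $G$, an ungraded $R$-module $M$ is called \emph{graded flat over} $(G,R)$ iff $N\mapsto N\otimes_RM$ is exact on graded $R$-modules. A square \eqref{square} gives a ring $B:=A\otimes_{\ZZ[Q]}\ZZ[P]$, graded by $G:=P^\gp/h(Q^\gp)$, and a ring map $B\to C$.

\begin{cc}
Suppose $\ul X=\Spec C$, $\ul Y=\Spec A$, and $K$ is the square given by a fine chart for $f$. Let $M$ be a $C$-module.
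\begin{enumerate}
\item The sheaf $M^\sim$ is log flat over $Y$ iff $M$ is $K$-flat.
\item If $h$ is injective, this holds iff $M$ is graded flat over $(G,B)$.
\end{enumerate}
\end{cc}

The method also answers two questions of Gillam. Independence of the chart holds with no finiteness hypothesis (Theorem~\ref{t:indep}), as suggested in \cite[Remark~3.4.6]{Gil}. Stability under arbitrary base change has an elementary proof (Theorem~\ref{t:basechange}), as requested in \cite[\S1]{Gil}.

\subsection{The method and earlier work}
Gillam deduces the first criterion from Olsson's \'etale cover of $\Log(Y)$ by toric stacks \cite[5.25]{Ols}. To compare two fine charts he shows that a map of toric stacks is \'etale \cite[8.6.1]{Gil}, either by an fppf local theorem on lifting up to homotopy or from Olsson's results. The stalks of the log structures are rarely finitely generated, so he reaches them by approximating with fine monoids and passing to a limit \cite[\S3.4]{Gil}. The second criterion takes another \'etaleness theorem \cite[8.7.1]{Gil} and a descent argument, and base change uses Kato's neat charts as well.

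We use none of these. The ring $A(h,t)$ is graded by $P^\gp$, and its piece of degree $g$ is determined by $t$ and the set
\[
S_g:=\{q\in Q^\gp : g+h(q)\in P\}.
\]
Changing the units of $P$ does not change these sets. The induced ring map need not be flat, but it is bijective on every homogeneous piece, and it induces an equivalence on graded modules. The same is true of $A(h,t)\to B$ when $h$ is injective. About $\Log(Y)$ we assume only that it is algebraic, which is needed to state the theorem.

The ring $A(h,t)$, graded flatness, and the localization step in Theorem~\ref{t:indep} are taken from \cite{Gil}. Proposition~\ref{p:atlas} is a weak form of \cite[5.25]{Ols}, which we prove directly by the root extraction of \cite[2.1]{Ols}; see \cite[\S3]{MT} for another direct study of $\Log(Y)$. The two lemmas of \S\ref{s:graded} are variants of familiar facts: the agreement of graded and ordinary flatness for graded modules \cite{NvO}, and Dade's equivalence for strongly graded rings \cite{Dad} (compare \cite[7.6.1, 7.12.2]{Gil}). In the fine saturated case, the formula \cite[Theorem~1.3]{BCW} for sections of line bundles on Olsson cones is a counterpart of our Lemma~\ref{l:pieces}, and categories of graded modules that are independent of a chart occur in the theory of parabolic sheaves \cite{BV}. For log flatness of the structure sheaf see \cite[4.6]{Ols} and \cite[IV.4.1]{Og}. Absolute relatives of the chart criteria are Gabber's independence of the chart for t-flatness (see \cite[\S3.1]{Lod}) and \cite[2.2.5]{DHKMS}. We know of no proof of the Main Theorem other than Gillam's.

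\subsection{Notation}
Log structures are written multiplicatively and the monoids of a square additively. We put $\ov\M:=\M/\OO^*$, and $\ov c$ denotes the composite of a map $c$ into $\M$ with $\M\to\ov\M$. We put $\GG(P):=\Spec\ZZ[P^\gp]$. Points are geometric points with algebraically closed field, and $\OO_{Z,z}$ is always the \emph{strictly henselian} local ring. Let $M$ be an $\OO_X$-module on the Zariski site, not necessarily quasi-coherent. For a point $z$ of an algebraic space $Z$ over $\ul X$, we write $M_z$ for the extension of scalars to $\OO_{Z,z}$ of the Zariski stalk of $M$ below $z$.

\subsection{Leitfaden}
All the geometry is in \S\ref{s:stack}, and the theorems are proved in \S\ref{s:logflat}. The generalities on flatness and gradings are collected in \S\S\ref{s:flat}--\ref{s:graded}, which depend on nothing else and may be read first.

\section{The Stack of Log Structures}\label{s:stack}
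Here we show that $\Spec A(h,t)$ parameterizes charts, and deduce that it is flat over $\Log(Y)$.

\subsection{Standard facts}\label{s:standard}
We use the following basic properties of fine log schemes (\cite[\S\S1--2]{KK}, \cite[II.2]{Og}).
\begin{itemize}
\item The group $\OO_T^*$ acts freely on $\M_T$, and $\ov\M_T$ commutes with strict pullback.
\item Given $f:X\to Y$, any fine chart for $Y$ extends, \'etale locally on $X$, to a fine chart for $f$.
\item For $P$ fine, $c:P\to\M_T(T)$ is a chart iff at every point $\tau$ it induces a bijection $P/c^{-1}(\OO_{T,\tau}^*)\to\ov\M_{T,\tau}$. This condition depends only on $\ov c$ and is open in $\tau$.
\end{itemize}

Log flatness at $x$ is unchanged when $X\to Y$ is replaced by a strict \'etale neighborhood $X'\to Y'$ of $x$. Indeed, $\Log(Y')=\Log(Y)\times_{\ul Y}\ul Y'$ is \'etale over $\Log(Y)$. So a scheme $U$ flat over $\Log(Y')$ is flat over $\Log(Y)$, the map $\ul X'\times_{\Log(Y')}U\to\ul X\times_{\Log(Y)}U$ is \'etale, and Definition~\ref{d:flat} imposes the same condition in both cases.

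\subsection{The space of charts}\label{s:charts}
Fix a fine chart $a:Q\to\M_Y(Y)$, lying over $t:Q\to\OO_Y(Y)$, and a map of fine monoids $h:Q\to P$. Let $\ul V$ be the relative spectrum of the $\OO_Y$-algebra $\OO_Y(h,t)$. Give it the log structure associated to $p\mapsto[0,p]$, with chart $c_V:P\to\M_V(V)$. The homomorphism $q\mapsto[-q,0]\cdot c_V(h(q))$ lies over $t$, so it makes $V$ a fine log scheme over $Y$.

For a fine log scheme $T$ over $Y$, consider the algebraic space
\[
W_T:=\ul T\times_{\Log(Y)}\ul V.
\]
We give $\ul T$-schemes the log structure pulled back from $T$, and write $a$ also for the induced map from $Q$ to their log structures.

\begin{lem}\label{l:charts}
For a $\ul T$-scheme $S$, the set $W_T(S)$ consists of the charts $c:P\to\M_S(S)$ with $\ov ch=\ov a$. If $c\in W_T(T)$, then $v\mapsto v\cdot c$ is an open embedding $\ul T\times\GG(P)\to W_T$, whose image consists of the $c'$ with $\ov{c'}=\ov c$.
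\end{lem}

\begin{proof}
An element of $W_T(S)$ is a strict $Y$-morphism $S\to V$. By construction of $V$, a $Y$-morphism $S\to V$ is a pair of homomorphisms $u:Q^\gp\to\OO_S^*(S)$ and $c:P\to\M_S(S)$ with $u\cdot a=ch$. It is strict iff $c$ is a chart. Since $\OO_S^*$ acts freely, $u$ is determined by $c$, and it exists iff $\ov ch=\ov a$.

In the same way, $\ov{c'}=\ov c$ iff $c'=v\cdot c$ for some $v\in\GG(P)(S)$, and then $v$ is unique. The condition $\ov{c'}=\ov c$ is open, because it asserts the equality of finitely many pairs of sections of the \'etale sheaf $\ov\M_S$.
\end{proof}

\begin{prop}\label{p:atlas}
The map $\ul V\to\Log(Y)$ is flat.
\end{prop}

\begin{proof}
We must show that $W_T\to\ul T$ is flat at each point $w$, for each $T$. Let $\tau$ be the image of $w$, and let $\gamma:P\to\ov\M_{T,\tau}$ be induced by the chart $w$. By Lemma~\ref{l:flatbc} we may replace $T$ by any flat $\ul T$-scheme to which $\tau$ lifts.

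Write $P^\gp$ as a direct sum of cyclic groups with generators $p_i$. On an \'etale neighborhood of $\tau$, lift each $\gamma(p_i)$ to a section $m_i$ of $\M_T^\gp$. If $p_i$ has finite order $n$, then $m_i^n$ lies in $\OO_T^*$ near $\tau$. Adjoin an $n$th root of this unit, which is a finite free extension, and divide $m_i$ by that root. Now $p_i\mapsto m_i$ defines a homomorphism $c:P^\gp\to\M_T^\gp(T)$ lifting $\gamma$.

At $\tau$, the map $c$ sends $P$ into $\M_T$, is a chart, and satisfies $\ov ch=\ov a$, since these are properties of $\gamma$. They are open conditions, so after shrinking $T$ we have $c\in W_T(T)$. By Lemma~\ref{l:charts}, $w$ then lies in the open subspace $\ul T\times\GG(P)$ of $W_T$, which is flat over $\ul T$.
\end{proof}

\section{Log Flatness}\label{s:logflat}
We compute the homogeneous pieces of $A(h,t)$ in \S\ref{s:pieces} and prove the Chart Criteria in \S\ref{s:criteria}. Independence of the chart (\S\ref{s:indep}) then gives the Main Theorem (\S\ref{s:formal}). Base change (\S\ref{s:basechange}) is an application.

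\subsection{Homogeneous pieces}\label{s:pieces}
Let $K$ be a square. Grade $A(h,t)$ by $P^\gp$, with $\deg[q,p]=h(q)+p$. Regard $C$-modules as $A(h,t)$-modules through the $A$-algebra map $[q,p]\mapsto b(p)$. Then \eqref{twist} is the map $r\mapsto r[\deg r]$ of \S\ref{s:twisting}.

\begin{lem}\label{l:pieces}
For $g\in P^\gp$, the $A$-module $A(h,t)_g$ has the presentation with generators and relations
\[
e_q:=[-q,\,g+h(q)]\quad(q\in S_g),\qquad t(s)e_q=e_{q+s}\quad(q\in S_g,\ s\in Q).
\]
\end{lem}

\begin{proof}
The $e_q$ are the monomials of degree $g$ in $A[Q^\gp\oplus P]$. The ideal in \eqref{Aht} is generated by the elements $t(s)-[-s,h(s)]$, which have degree zero. Its part of degree $g$ is therefore spanned by their products with the $e_q$.
\end{proof}

\begin{prop}\label{p:graded}
A $C$-module is $K$-flat iff it is graded flat over $(P^\gp,A(h,t))$. If $h$ is injective, this holds iff it is graded flat over $(G,B)$.
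\end{prop}

\begin{proof}
The first assertion is Lemma~\ref{l:twist}. For the second, consider the $A$-algebra map $A(h,t)\to B$ given by $[q,p]\mapsto[p]$. It commutes with the maps to $C$, and it is graded with respect to the surjection $\phi:P^\gp\to G$. As $h^\gp$ is injective, $q\mapsto[g+h(q)]$ is a bijection from $S_g$ to the monomials of degree $\phi(g)$ in $A[P]$. Since $B=A[P]/(t(s)-[h(s)]:s\in Q)$, the module $B_{\phi(g)}$ has the presentation of Lemma~\ref{l:pieces}. Thus $A(h,t)_g\to B_{\phi(g)}$ is bijective, and Lemma~\ref{l:regrade} applies.
\end{proof}

\subsection{The chart criteria}\label{s:criteria}

\begin{thm}\label{t:criteria}
Let $f:X\to Y$ be a map of fine log schemes with $\ul X=\Spec C$ and $\ul Y=\Spec A$, and let $K$ be the square given by a fine chart for $f$. Let $M$ be an $\OO_X$-module and $z$ a point of $Z:=\ul X\times\GG(P)$, with image $x$ in $X$. The following are equivalent:
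\begin{enumerate}
\item $M$ is log flat over $Y$ at $x$.
\item $M_z$ is flat over $A(h,t)$ via \eqref{twist}.
\item $M_x$ is $K$-flat.
\end{enumerate}
\end{thm}

\begin{proof}
The given chart $c:P\to\M_X(X)$ satisfies $ch=a$, so Lemma~\ref{l:charts} makes $Z$ an open subspace of $W_X$. The chart $v\cdot c$ corresponds to the pair $(vh,\,v\cdot c)$ in the proof of that lemma, and the universal $v$ is $p\mapsto[p]$. Hence $Z\to\ul V$ is given by $[q,0]\mapsto[h(q)]$ and $[0,p]\mapsto b(p)[p]$, which is \eqref{twist}.

By Proposition~\ref{p:atlas} we may use $\ul V$ and $z$ in Definition~\ref{d:flat}. So (1) says that $M_z$ is flat over the strictly henselian local ring of $\ul V=\Spec A(h,t)$ at the image of $z$. This is equivalent to (2) by Lemma~\ref{l:etale}.

The ring $\OO_{Z,z}$ is flat over $\OO_{X,x}[P^\gp]$ and faithfully flat over $\OO_{X,x}$. By Lemma~\ref{l:twist}, both (2) and (3) therefore say that $M_x$ is graded flat over $(P^\gp,A(h,t))$.
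\end{proof}

\begin{proof}[Proof of the Chart Criteria]
Exactness of a sequence of $C$-modules can be tested after tensoring with the rings $\OO_{X,x}$. So a $C$-module $M$ is graded flat iff every $M_x$ is. Now combine Theorem~\ref{t:criteria} with Proposition~\ref{p:graded}.
\end{proof}

\begin{rem}
The conditions in \cite[Theorem~3.2.1]{Gil} are local on $X$ and $Y$. Besides (1) and (2) above, they include flatness of $M$ over the stack $[\ul V/\GG(P)]$ and, for injective $h$, over $[\Spec B/\GG(G)]$. The standard atlases of these stacks pull back to $\ul X\times\GG(P)$ and $\ul X\times\GG(G)$. By Lemma~\ref{l:twist}, the two conditions say that all $M_x$ are graded flat over $A(h,t)$ and over $B$, respectively. So that form of the criteria follows too.
\end{rem}

\subsection{Independence of the chart}\label{s:indep}
A \emph{log ring} is a ring $A$ with a monoid map $\alpha:\M_A\to A$ identifying $\alpha^{-1}(A^*)$ with $A^*$. A map $Q\to\M_A$, lying over $t:Q\to A$, is a \emph{chart} iff it induces an isomorphism $Q\oplus_{t^{-1}(A^*)}A^*\to\M_A$. A chart for a map of log rings consists of two such charts and a compatible map $h$ between them.

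\begin{thm}\label{t:indep}
Let $L$ be the square formed by a map of integral log rings $(\M_A\to A)\to(\M_C\to C)$. Let $K$ be the square given by a chart $h:Q\to P$ for this map, with $Q$ and $P$ integral. Then a $C$-module $M$ is $K$-flat iff it is $L$-flat.
\end{thm}

\begin{proof}
We pass from $K$ to $L$ in three steps.

\smallskip\noindent\textbf{Step 1: localize $P$.}
Invert the elements of $b^{-1}(C^*)$ in $P$. The result is still a chart, the module $M[P^\gp]$ is unchanged, and $A(h,t)$ is replaced by a localization. Flatness is unaffected, so we may assume $b^{-1}(C^*)=P^*$.

\smallskip\noindent\textbf{Step 2: replace $P$ by $P':=\M_C$, keeping $Q$.}
Let $\phi:P^\gp\to(P')^\gp$ be the induced map. Since $P'=P\oplus_{P^*}C^*$, we have $P/P^*=P'/(P')^*$. Hence
\[
\phi^{-1}(P')=P,\qquad (P')^\gp=\phi(P^\gp)+(P')^*.
\]
By the first equality, the set $S_g$ formed with $h$ equals the set $S_{\phi(g)}$ formed with $\phi h$. So the ring map $[q,p]\mapsto[q,\phi(p)]$ induces bijections $A(h,t)_g\to A(\phi h,t)_{\phi(g)}$, by Lemma~\ref{l:pieces}. For $p'\in(P')^*$ the element $[0,p']$ is a unit of degree $p'$, so the second equality gives the remaining hypothesis of Lemma~\ref{l:regrade}. By that lemma and Proposition~\ref{p:graded}, we may assume $P=\M_C$.

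\smallskip\noindent\textbf{Step 3: replace $Q$ by $Q':=\M_A$.}
Let $h':Q'\to P$ and $t':Q'\to A$ be the maps in $L$. We claim that the natural map $A(h,t)\to A(h',t')$, which commutes with the maps to $C[P^\gp]$, is an isomorphism.

An $A$-algebra map $A(h,t)\to D$ is a pair of homomorphisms $u:Q\to D^*$ and $c:P\to D$ with $u\cdot t=ch$. We must show that $u$ extends uniquely to $u':Q'\to D^*$ with $u'\cdot t'=ch'$. On $A^*\subseteq Q'$ we are forced to take $u'=ch'/t'$. This agrees with $u$ on $t^{-1}(A^*)$, so it determines a unique extension to the pushout $Q'=Q\oplus_{t^{-1}(A^*)}A^*$. The equation $u'\cdot t'=ch'$ holds on $Q$ and on $A^*$, hence on $Q'$.
\end{proof}

\subsection{Formal log flatness}\label{s:formal}
Let $f:X\to Y$ be a map of fine log schemes and $x$ a point of $X$ with image $y$. Write $L_x$ for the square with rows $\M_{X,x}\to\OO_{X,x}$ and $\M_{Y,y}\to\OO_{Y,y}$.

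\begin{thm}\label{t:main}
An $\OO_X$-module $M$ is log flat over $Y$ at $x$ iff $M_x$ is $L_x$-flat.
\end{thm}

\begin{proof}
By \S\ref{s:standard} we may assume we are in the situation of Theorem~\ref{t:criteria}. Then $M$ is log flat at $x$ iff $M_x[P^\gp]$ is flat over $A(h,t)$. By Lemma~\ref{l:etale}, this holds iff it is flat over
\[
A(h,t)\otimes_A\OO_{Y,y}=\OO_{Y,y}(h,t).
\]
The chart for $f$ induces a chart for the map of log rings $L_x$, so Theorem~\ref{t:indep} finishes the proof.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
A module over a sheaf of rings in the \'etale topos of $X$ is flat iff all its stalks are flat \cite[Tag 05VC]{SP}. Groupification, monoid algebras, tensor products and the quotient \eqref{Aht} commute with stalks. So $M$ is formally log flat iff $M_x$ is $L_x$-flat for every $x$. Now apply Theorem~\ref{t:main}.
\end{proof}

\subsection{Base change}\label{s:basechange}
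The next theorem contains \cite[Theorem~3.3.6]{Gil}. Like Gillam, we reduce it to graded flatness over $B$. For this the well-known device of adding $Q^\gp$ to a chart can replace neat charts.

\begin{thm}\label{t:basechange}
Let $X'=X\times_YY'$ be a fibered product in the category of fine log schemes, and let $x'$ be a point of $X'$ with image $x$ in $X$. If an $\OO_X$-module $M$ is log flat over $Y$ at $x$, then its pullback to $X'$ is log flat over $Y'$ at $x'$.
\end{thm}

\begin{proof}
Working \'etale locally, assume that $X$, $Y$, $Y'$ are affine with rings $C$, $A$, $A'$. Assume also that $X\to Y$ and $Y'\to Y$ have fine charts $h:Q\to P$ and $Q\to Q'$ extending the same chart for $Y$. Replace $P$ by $Q^\gp\oplus P$ and $h$ by $q\mapsto(q,h(q))$, sending the summand $Q^\gp$ to $1\in\M_X(X)$. This is again a chart, and now $h$ is injective.

Let $P'$ be the image of $P\oplus_QQ'$ in $P^\gp\oplus_{Q^\gp}(Q')^\gp$. Then $Q'\to P'$ is injective and $(P')^\gp/(Q')^\gp=G$. So $B\to B':=A'\otimes_{\ZZ[Q']}\ZZ[P']$ is a map of $G$-graded rings. By the construction of fine fibered products \cite[\S2]{KK}, the map $Q'\to P'$ is a chart for $X'\to Y'$, and $\ul X'$ is the spectrum of
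\[
(C\otimes_AA')\otimes_{\ZZ[P\oplus_QQ']}\ZZ[P']=B'\otimes_BC.
\]
In particular $\OO_{X',x'}$ is flat over $D:=B'\otimes_B\OO_{X,x}$. For a graded $B'$-module $N$ we have
\[
N\otimes_{B'}M_{x'}=(N\otimes_BM_x)\otimes_D\OO_{X',x'}.
\]
So if $M_x$ is graded flat over $(G,B)$, then $M_{x'}$ is graded flat over $(G,B')$. Conclude by Theorem~\ref{t:criteria} and Proposition~\ref{p:graded}.
\end{proof}

\section{Flatness}\label{s:flat}
This section recalls two standard facts, with their proofs (compare \cite[\S6]{Gil}).

\subsection{Flatness over a stack}\label{s:flatstacks}

\begin{lem}\label{l:flatbc}
Let $Z\to U$ and $U'\to U$ be maps of algebraic spaces, the second one flat. Let $z'$ be a point of $Z':=Z\times_UU'$, with images $z$, $u'$, $u$. An $\OO_{Z,z}$-module $N$ is flat over $\OO_{U,u}$ iff $N':=N\otimes_{\OO_{Z,z}}\OO_{Z',z'}$ is flat over $\OO_{U',u'}$.
\end{lem}

\begin{proof}
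The ring $\OO_{Z',z'}$ is flat over $\OO_{Z,z}\otimes_{\OO_{U,u}}\OO_{U',u'}$, which gives ``only if.'' Conversely, if $N'$ is flat over $\OO_{U',u'}$ then it is flat over $\OO_{U,u}$. So is $N$, because $\OO_{Z,z}\to\OO_{Z',z'}$ is faithfully flat.
\end{proof}

\begin{defn}\label{d:flat}
Let $X\to\St$ be a map from a scheme to an algebraic stack, $M$ an $\OO_X$-module, and $x$ a point of $X$. Choose a scheme $U$ flat over $\St$ and a point $z$ of $X\times_\St U$ above $x$, with image $u$ in $U$. We call $M$ \emph{flat over $\St$ at $x$} iff $M_z$ is flat over $\OO_{U,u}$.
\end{defn}

Any two choices $(U_1,z_1)$ and $(U_2,z_2)$ lie below a common point of $X\times_\St U_1\times_\St U_2$, so they give the same condition by Lemma~\ref{l:flatbc}. Taking $U$ to be a smooth atlas shows that flatness at every $x$ is flatness over $\St$ in the usual sense, which is that of \cite[\S6.1]{Gil}.

\subsection{\'Etale extensions of the base}

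\begin{lem}\label{l:etale}
Let $R'$ be a filtered direct limit of \'etale $R$-algebras. An $R'$-module $M$ is flat over $R'$ iff it is flat over $R$.
\end{lem}

\begin{proof}
The ring $R'$ is flat over $R$, which gives ``only if.'' It is also flat over $R'\otimes_RR'$, since an \'etale map has open diagonal. So ``if'' follows from the identity $N\otimes_{R'}M=(N\otimes_RM)\otimes_{R'\otimes_RR'}R'$ for $R'$-modules $N$.
\end{proof}

\section{Graded Modules}\label{s:graded}
In this section $R$ is a ring graded by an arbitrary abelian group $G$, and $\Mod(G,R)$ is the category of graded $R$-modules and degree-preserving maps. In formulas involving $\deg$, elements are understood to be homogeneous.

\subsection{Graded flatness as ordinary flatness}\label{s:twisting}
Let $R\to C$ be a ring map. We make $C[G]$ an $R$-algebra by $r\mapsto r[\deg r]$.

\begin{lem}\label{l:twist}
Let $D$ be a flat $C[G]$-algebra which is faithfully flat over $C$, for example $D=C[G]$. A $C$-module $M$ is graded flat over $(G,R)$ iff $M\otimes_CD$ is flat over $R$ via $R\to C[G]\to D$.
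\end{lem}

\begin{proof}
For any $R$-module $N$, make $N[G]=\bigoplus_gN[g]$ a graded $R$-module by $r\cdot n[g]=(rn)[g+\deg r]$. The functor $N\mapsto N[G]$ is exact, and there is a natural isomorphism
\[
N\otimes_RM[G]\cong N[G]\otimes_RM,\qquad n\otimes m[g]\mapsto n[-g]\otimes m.
\]
So if $M$ is graded flat, then $M[G]$ is flat over $R$. Hence so is $M[G]\otimes_{C[G]}D=M\otimes_CD$.

For graded $N$ there is a natural isomorphism
\[
N\otimes_R(M\otimes_CD)\cong(N\otimes_RM)\otimes_CD,\qquad n\otimes m\otimes d\mapsto n\otimes m\otimes[\deg n]d.
\]
Since $D$ is faithfully flat over $C$, this gives the converse.
\end{proof}

\subsection{Change of grading}

\begin{lem}\label{l:regrade}
Let $R'$ be a $G'$-graded ring, $\phi:G\to G'$ a group homomorphism, and $R\to R'$ a ring map. Assume:
\begin{enumerate}
\item For every $g\in G$, the ring map restricts to a bijection $R_g\to R'_{\phi(g)}$.
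\item Every element of $G'$ is the sum of an element of $\phi(G)$ and the degree of a homogeneous unit of $R'$.
\end{enumerate}
Then $\Phi:N\mapsto N\otimes_RR'$ is an equivalence $\Mod(G,R)\to\Mod(G',R')$. In particular, an $R'$-module $M$ is graded flat over $(G',R')$ iff it is graded flat over $(G,R)$.
\end{lem}

\begin{proof}
Here $n\otimes r'$ has degree $\phi(\deg n)+\deg r'$. The functor $\Phi$ has the right adjoint $\Psi$ given by $(\Psi N')_g=N'_{\phi(g)}$, and both functors preserve direct sums and cokernels. By (1), the unit $N\to\Psi\Phi N$ is an isomorphism when $N$ is a shift of $R$. Every graded module is the cokernel of a map between direct sums of shifts of $R$, so the unit is always an isomorphism.

By the triangle identity, $\Psi$ takes the counit $\Phi\Psi N'\to N'$ to an isomorphism. That is, the counit is bijective in the degrees $\phi(G)$. Multiplying by homogeneous units and using (2), we see that it is bijective in all degrees.

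The last assertion follows because an equivalence of abelian categories is exact and $\Phi N\otimes_{R'}M=N\otimes_RM$.
\end{proof}

\end{document}
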